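\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{mainproblem}{Problem}
\newtheorem{maindefn}{Definition}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Streaming Ellipsoidal Rounding for General Convex Polytopes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev, Manoj, and Ovsiankin showed that a convex polytope in $\R^d$, presented as a stream of points, can be rounded by an ellipsoid to within a factor $O(\min(\kappa,d\log\kappa))$ using $O(d^2)$ memory. Here $\kappa$ is the ratio of the circumradius to the radius of a given inner ball. We give a short, self-contained proof of their theorem. It uses a closed-form rank-one update whose correctness follows from the Cauchy--Schwarz and triangle inequalities, and it yields the slightly better factor $O(d\log(1+\kappa/d))$.

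The same update, unchanged, gives their results on fully online rounding, integer inputs, and coresets. We also show that our factor is optimal, up to a constant, among monotone algorithms.
\end{abstract}

\tableofcontents

\section{Introduction}

Points $z_1,\dots,z_n\in\R^d$ arrive one at a time, and we do not have the memory to keep them. Write $Z_t=\conv\{z_1,\dots,z_t\}$ and $Z=Z_n$. We would like to maintain a succinct approximation of $Z_t$ without assuming that it has any symmetry. Makarychev, Manoj, and Ovsiankin~\cite{mmo23} studied two versions of this task.

\paragraph{Ellipsoidal roundings.} In the first version, the approximating body is an ellipsoid. The benchmark is John's theorem~\cite{john}, which gives factor $d$ offline.

\begin{mainproblem}[Streaming ellipsoidal rounding]\label{prob:round}
After each point $z_t$, report a center $c_t$, an origin-centered ellipsoid $\cE_t$, and a scale $\alpha_t\in(0,1]$, so that when the stream ends,
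\[
c_n+\alpha_n\cE_n\subseteq Z\subseteq c_n+\cE_n .
\]
The approximation factor is $1/\alpha_n$.
\end{mainproblem}

\paragraph{Convex hull approximation.} In the second version, the approximating body is spanned by a few of the input points. For a set of indices $S$, write $Z|_S=\conv\{z_i:i\in S\}$.

\begin{mainproblem}[Streaming convex hull approximation]\label{prob:coreset}
Start from $S_0=\varnothing$. After each point $z_t$, choose $S_t$ to be $S_{t-1}$ or $S_{t-1}\cup\{t\}$, and report $c_t$ and $\alpha_t$ such that
\[
Z|_{S_t}\subseteq Z_t\subseteq c_t+\frac1{\alpha_t}\bigl(Z|_{S_t}-c_t\bigr).
\]
\end{mainproblem}

\subsection{Our contributions}

Our main contribution is a short proof of the main theorem of~\cite{mmo23}, which is Theorem~\ref{thm:one} below. We also recover the other four theorems of that paper, and we number ours to match. As in~\cite{mmo23}, we assume exact arithmetic.

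\subsubsection{Algorithmic results}

\paragraph{Notation.} Let $B$ be the Euclidean unit ball. For a compact convex set $K$, let $R(K)$ be its circumradius and $r(K)$ its inradius within its affine hull. Let $d_t$ be the dimension of $Z_t$.

\begin{mainthm}\label{thm:one}
In Problem~\ref{prob:round}, suppose we are given $c_0$ and $r_0>0$ with $c_0+r_0B\subseteq Z$, and let $\kappa=R(Z)/r_0$. Algorithm~\ref{alg:main} satisfies $Z_t\subseteq c_t+\cE_t$ for every $t$, and $c_n+\alpha_n\cE_n\subseteq Z$ with
\[
1/\alpha_n=O\bigl(d\log(1+\kappa/d)\bigr).
\]
It stores $O(d^2)$ numbers and takes $O(d^2)$ time per point.
\end{mainthm}

Since $d\log(1+\kappa/d)\le\min(\kappa,\,d\log(1+\kappa))$, this implies the bound $O(\min(\kappa,d\log\kappa))$ of~\cite{mmo23}. (As usual, we read logarithms in their bounds as being at least $1$.) The new bound is sometimes smaller: at $\kappa=d\log d$, it is $O(d\log\log d)$.

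The next three theorems need no initial ball. Their bounds refer to times with $d_t\ge1$; before that, $\alpha_t=1$ and $S_t=\{1\}$. Define
\[
\kappa_t=\max\bigl\{R(Z_t)/r(Z_{t'})\;:\;t'\le t,\ d_{t'}\ge1\bigr\}.
\]

\begin{mainthm}\label{thm:two}
There is an algorithm for Problem~\ref{prob:round} that, for every $t$, satisfies
\[
c_t+\alpha_t\cE_t\subseteq Z_t\subseteq c_t+\cE_t
\qquad\text{and}\qquad
1/\alpha_t=O\bigl(d_t\log(2\kappa_t)\bigr).
\]
It stores $O(d^2)$ numbers and takes $O(d^2)$ time per point.
\end{mainthm}

The bound in~\cite{mmo23} has an extra factor $d_t$ inside the logarithm. It is stated for concentric inner and outer balls, which can only increase $\kappa_t$.

\begin{mainthm}\label{thm:int}
If all points lie in $\{-N,\dots,N\}^d$, then the algorithm of Theorem~\ref{thm:two} satisfies $1/\alpha_t=O(d_t\log(2dN))$ for every $t$.
\end{mainthm}

\begin{mainthm}\label{thm:coreset}
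There is an algorithm for Problem~\ref{prob:coreset} for which $|S_t|$ and $1/\alpha_t$ are both $O(d_t\log(2\kappa_t))$ for every $t$. For points in $\{-N,\dots,N\}^d$, both are also $O(d_t\log(2dN))$. It takes $O(d^2)$ time per point and stores $O(d^2)$ numbers besides the indices it outputs.
\end{mainthm}

We prove Theorem~\ref{thm:one} in Sections~\ref{sec:rule} and~\ref{sec:general}, Theorems~\ref{thm:two} and~\ref{thm:int} in Section~\ref{sec:online}, and Theorem~\ref{thm:coreset} in Section~\ref{sec:coreset}.

\subsubsection{Approximability lower bound}

The lower bound of~\cite{mmo23} concerns \emph{monotone} algorithms (Definition~\ref{def:monotone}). Algorithm~\ref{alg:main} belongs to this class and is optimal within it, up to a constant.

\begin{mainthm}\label{thm:lower}
Let $d\ge2$ and $R\ge2$. For every deterministic monotone algorithm started with $c_0=0$, $\cE_0=B$, and $\alpha_0=1$, there is a stream with $B\subseteq Z\subseteq RB$ on which
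\[
1/\alpha_n\ge\frac d4\log(1+R/d).
\]
\end{mainthm}

Here $R(Z)/r(Z)\le R$, and for $R\ge d$ we have $\log R\le(1+\log_2d)\log(1+R/d)$. So Theorem~\ref{thm:lower} implies the bound $\Omega\bigl(d\log(R(Z)/r(Z))/\log d\bigr)$ of~\cite{mmo23}. We prove it in Section~\ref{sec:lower}.

\subsection{Related work and open questions}

\paragraph{Streaming roundings of general polytopes.} The closest work is~\cite{mmo23}, which also appears in the theses~\cite{manoj,ovsiankin}. We know of no other proof of its results. We take four ideas from it: monotonicity, charging the growth of $1/\alpha$ to the growth of volume, an initial phase that uses balls, and the adversary in the lower bound. We use none of its lemmas.

\paragraph{Streaming roundings of symmetric polytopes.} The symmetric case was treated by Makarychev, Manoj, and Ovsiankin~\cite{mmo22} and by Woodruff and Yasuda~\cite{wy22}. Our rule extends that of~\cite{wy22}, which adds $zz^\top$ to a matrix whenever $z$ has leverage score at least $1$. Counting such steps by a determinant is standard in linear bandits~\cite{aps11} and online row sampling~\cite{cmp20}. The pseudodeterminant and Gram determinant arguments in Section~\ref{sec:online} are from~\cite{wy22}. That paper treats asymmetric inputs by translating and symmetrizing them, which does not by itself produce an ellipsoid inside $Z$. What we add is a way to move the center that keeps both inclusions.

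\paragraph{Offline roundings.} Moving the center toward a distant point while adding a rank-one term is the basic step in the algorithms of Khachiyan~\cite{khachiyan} and Nesterov~\cite{nesterov}. Nesterov also verifies inclusions through support functions. These algorithms revisit the input, so they need not keep the old outer ellipsoid covered.

\paragraph{Open questions.} We do not analyze finite-precision arithmetic. Also, Theorem~\ref{thm:lower} leaves open whether a non-monotone algorithm with $O(d^2)$ memory can achieve factor $O(d)$.

\section{Summary of Techniques}

\subsection{Monotone algorithms}

We call $c+\cE$ the \emph{outer} ellipsoid and $c+\alpha\cE$ the \emph{inner} ellipsoid.

\begin{maindefn}[Monotone algorithm~\cite{mmo23}]\label{def:monotone}
A step from $(c,\cE,\alpha)$ to $(c',\cE',\alpha')$ on a point $z$ is \emph{monotone} if
\begin{align}
c'+\cE'&\supseteq\conv\bigl((c+\cE)\cup\{z\}\bigr),\label{eq:outer}\\
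c'+\alpha'\cE'&\subseteq\conv\bigl((c+\alpha\cE)\cup\{z\}\bigr).\label{eq:inner}
\end{align}
An algorithm is monotone if all of its steps are.
\end{maindefn}

By induction, the outer ellipsoid of a monotone algorithm contains the points received so far, and its inner ellipsoid lies in the convex hull of those points and the initial inner ellipsoid. Such an algorithm is therefore correct whenever its initial inner ellipsoid lies in $Z$.

\subsection{Rounding and coresets (Theorems \ref*{thm:one}--\ref*{thm:coreset})}

The update in~\cite{mmo23} puts the new point exactly on the boundary of the new outer ellipsoid. The volume may then grow arbitrarily little, so the loss in $\alpha$ has to be tuned to match. The proof of monotonicity reduces to the plane, solves two tangency problems, counts intersections of conics, and ends with a section of analytic inequalities. Points outside the current affine hull require a second rule.

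We overshoot instead. Let $\cE=Q^{1/2}B$, $A=1/\alpha$, and $c=0$. Whenever $z\notin\cE$, however slightly, we add all of $zz^\top$ to $Q$. This at least doubles $\det Q$, so we can afford to add a \emph{constant} to $A$, and crude estimates suffice.

The enlarged ellipsoid $\cE'$ lies in $\cE+[-z,z]$. The direction $-z$ may lead out of $Z$, but a shift by $z$ turns $[-z,z]$ into $[0,2z]$. Hence
\[
\frac{z+\cE'}{A+2}\;\subseteq\;\frac{A}{A+2}\,(\alpha\cE)+\frac2{A+2}\,[0,z]\;\subseteq\;\conv(\alpha\cE\cup\{z\}).
\]
This is~\eqref{eq:inner}, and it tells us where to put the center. Moving the center uncovers a thin part of the old outer ellipsoid. We repair this by inflating $Q$ slightly, at the price of using $A+3$ in place of $A+2$. The determinant grows exponentially in the number of updates while the trace grows only linearly, so there are few updates. The points that cause them form the coreset.

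\subsection{Lower bound (Theorem \ref*{thm:lower})}

We track the volume of the \emph{inner} ellipsoid. Testing~\eqref{eq:inner} in a few directions shows that, for points in $c+2\cE$, its logarithm grows at most twice as fast as $1/\alpha$. This replaces the symmetrization and case analysis of~\cite{mmo23}.

\section{Preliminaries}

Logarithms are natural unless a base is shown. The support function of a compact convex set $K$ is $h_K(u)=\max_{p\in K}\langle u,p\rangle$. We have $K\subseteq L$ if and only if $h_K\le h_L$, and the support function of $\conv(K\cup L)$ is $\max(h_K,h_L)$.

For a positive semidefinite matrix $Q$, let $\cE(Q)=Q^{1/2}B$. This ellipsoid may be degenerate, and its support function is $\sqrt{u^\top Qu}$. If $Q$ is invertible and of size $m\times m$, then $v\in\cE(Q)$ if and only if $v^\top Q^{-1}v\le1$, and
\begin{equation}\label{eq:det}
\det(Q+vv^\top)=(1+v^\top Q^{-1}v)\det Q,
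\qquad
\det Q\le(\tr Q/m)^m .
\end{equation}
These are the matrix determinant lemma and the AM--GM inequality. Finally, for $y\ge0$ we have $2^{y/2}\ge1+y/3$, so
\begin{equation}\label{eq:scalar}
1+y\le3\cdot2^{y/2}.
\end{equation}

\section{Streaming Ellipsoidal Rounding}

\subsection{The update rule}\label{sec:rule}

A \emph{state} is a triple $(c,Q,A)$ with $Q\succeq0$ and $A\ge1$. It represents the center $c$, the ellipsoid $\cE(Q)$, and the scale $\alpha=1/A$. If the new point $z$ lies in $c+\cE(Q)$, the rule does nothing. Otherwise, it sets $v=z-c$ and performs the \emph{update}
\begin{equation}\label{eq:rule}
\boxed{\quad A'=A+3,\qquad c'=c+\frac{v}{A'},\qquad Q'=\frac{Q}{1-1/A'^2}+vv^\top.\quad}
\end{equation}

\begin{claim}\label{claim:monotone}
The rule is monotone.
\end{claim}

\begin{proof}
We need only consider an update. Translate so that $c=0$ and $z=v$. Fix $u\in\R^d$ and let
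\[
\beta=1/A',\qquad x=\langle u,v\rangle,\qquad h=\sqrt{u^\top Qu},\qquad g=h/\sqrt{1-\beta^2}.
\]
The support function of $\cE(Q')$ at $u$ is $h'=\sqrt{g^2+x^2}$. So~\eqref{eq:outer} and~\eqref{eq:inner} amount to
\[
\beta x+h'\ge\max(h,x)
\qquad\text{and}\qquad
\beta x+\beta h'\le M,\quad\text{where }M=\max(h/A,\,x).
\]
For the first inequality, Cauchy--Schwarz gives $h-\beta x=\sqrt{1-\beta^2}\,g-\beta x\le h'$, and also $x-\beta x\le|x|\le h'$. For the second, we use $h'\le g+|x|$, then $h\le AM$ and $x+|x|\le2M$:
\[
\beta x+\beta h'\le\frac{h}{\sqrt{(A+3)^2-1}}+\frac{x+|x|}{A+3}\le\frac{AM}{A+2}+\frac{2M}{A+2}=M.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:growth}
Run the rule from a state $(c,Q,A)$.
\begin{enumerate}
\item An update of an invertible matrix at least doubles its determinant.
\item If $c$ and all points lie in a ball of radius $R$, then after $k$ updates the matrix has trace at most $2(\tr Q+4kR^2)$.
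\end{enumerate}
\end{claim}

\begin{proof}
In an update of an invertible $Q$ we have $v^\top Q^{-1}v>1$ and $Q'\succeq Q+vv^\top$, so~\eqref{eq:det} gives the first part. For the second, each new center lies between the old center and the new point, so all centers stay in the ball. Thus each term $vv^\top$ has trace at most $4R^2$. The $j$th update has $A'\ge j+1$, so the product of all the inflation factors is at most $\prod_{i\ge2}(1-1/i^2)^{-1}=2$.
\end{proof}

\subsection{General algorithm and proof of Theorem \ref*{thm:one}}\label{sec:general}

We use balls for as long as they give factor at most $d$, and the rule from then on.

\begin{algorithm}[H]
\caption{Streaming ellipsoidal rounding, given $c_0+r_0B\subseteq Z$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $D=r_0$ and start in the state $(c_0,\,r_0^2I,\,1)$.
\While{the next point $z$ satisfies $\|z-c_0\|\le dr_0$}\Comment{Phase I}
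\State Set $D\gets\max(D,\|z-c_0\|)$ and move to the state $(c_0,\,D^2I,\,D/r_0)$.
\EndWhile
\If{points remain}\Comment{Phase II}
\State Move to the state $(c_0,\,(dr_0)^2I,\,d)$.
\State Apply the rule to each remaining point, beginning with the one that ended Phase I.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Correctness.} Phase I and the move to Phase II keep the inner ball $c_0+r_0B$ fixed and only enlarge the outer ball. Together with Claim~\ref{claim:monotone}, this shows that the algorithm is monotone, and both inclusions follow.

\emph{Approximation guarantee.} Let $R=R(Z)$. Since $c_0\in Z$, every point is within distance $2R$ of $c_0$. If the stream ends in Phase I, then
\[
1/\alpha_n=D/r_0\le\min(2\kappa,d)\le2d\log_2(1+\kappa/d).
\]
Otherwise, $s=2R/(dr_0)=2\kappa/d$ exceeds $1$. Let $k$ be the number of updates and $Q_n$ the final matrix. By Claim~\ref{claim:growth} and~\eqref{eq:det},
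\[
2^k(dr_0)^{2d}\le\det Q_n\le\bigl(2(dr_0)^2+8kR^2/d\bigr)^d.
\]
Put $y=k/d$. Taking $d$th roots and using~\eqref{eq:scalar}, we get
\[
2^y\le2(1+ys^2)\le2(1+y)s^2\le6s^2\,2^{y/2}.
\]
Hence $y\le2\log_2(6s^2)$. As $\kappa/d>1/2$, we conclude that $1/\alpha_n=d(1+3y)=O(d\log(1+\kappa/d))$.

\emph{Memory and runtime.} We store $c$, $A$, $Q$, and $Q^{-1}$. Testing a point takes $O(d^2)$ time. An update is a scaling followed by a rank-one addition, so the Sherman--Morrison formula gives the new inverse in $O(d^2)$ time.
\end{proof}

\subsection{Fully online algorithm and proofs of Theorems \ref*{thm:two} and \ref*{thm:int}}\label{sec:online}

Claim~\ref{claim:monotone} allows $Q$ to be singular. So the fully online algorithm starts in the state $(z_1,0,1)$ and applies the rule to $z_2,z_3,\dots$. Both initial ellipsoids equal $\{z_1\}$, and monotonicity gives
\begin{equation}\label{eq:sandwich}
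c_t+\alpha_t\cE_t\subseteq Z_t\subseteq c_t+\cE_t,\qquad 1/\alpha_t=1+3k_t,
\end{equation}
where $k_t$ is the number of updates up to time $t$. It remains to count them.

Fix $t$ with $m=d_t\ge1$. Let $t_1<\dots<t_m\le t$ be the times at which the dimension grows. Let $\eta_j$ be the distance from $z_{t_j}$ to the affine hull of the earlier points, and let $\eta=(\eta_1\cdots\eta_m)^{1/m}$.

\begin{claim}\label{claim:count}
We have $k_t\le4m\log_2\bigl(7R(Z_t)/\eta\bigr)$.
\end{claim}

\begin{proof}
By~\eqref{eq:sandwich}, the matrix $Q_i$ at time $i$ has range $V_i=\operatorname{span}(Z_i-z_1)$. Let $\Delta_i$ be its determinant as an operator on $V_i$, with $\Delta_1=1$. An update that leaves this subspace unchanged at least doubles the determinant, by Claim~\ref{claim:growth} applied inside the subspace.

Each time $t_j$ also causes an update. Extend an orthonormal basis of $V_{t_j-1}$ to one of $V_{t_j}$ in which $v=(w,\eta_j)$. Let $P$ be the restriction of $Q_{t_j-1}/(1-1/A'^2)$ to $V_{t_j-1}$. In this basis,
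\begin{equation}\label{eq:block}
Q_{t_j}=T\begin{pmatrix}P&0\\0&1\end{pmatrix}T^\top,
\qquad\text{where}\quad
T=\begin{pmatrix}I&w\\0&\eta_j\end{pmatrix}.
\end{equation}
Thus $\Delta_{t_j}\ge\eta_j^2\Delta_{t_j-1}$. With $R=R(Z_t)$, the trace bound in Claim~\ref{claim:growth} and~\eqref{eq:det} give
\[
2^{k_t-m}\eta^{2m}\le\Delta_t\le(8k_tR^2/m)^m.
\]
For $y=k_t/m$, this and~\eqref{eq:scalar} yield $2^y\le16y(R/\eta)^2\le(7R/\eta)^2\,2^{y/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Within its affine hull, $Z_{t_j}$ lies in a slab of width $\eta_j$. So $\eta_j\ge2r(Z_{t_j})\ge2R(Z_t)/\kappa_t$, and Claim~\ref{claim:count} gives $k_t\le4d_t\log_2(4\kappa_t)$. Now apply~\eqref{eq:sandwich}.

To implement the rule, we store the state, an orthonormal basis of $V_t$, and the inverse of $Q_t$ on $V_t$ in that basis. One Gram--Schmidt step decides whether the next $v$ lies in $V_t$. If it does, we test and update as before. If it does not, we extend the basis and invert~\eqref{eq:block}. This takes $O(d^2)$ time, since $P^{-1}$ is known and $T^{-1}$ differs from the identity in only one column.
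\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The numbers $\eta_j$ are the Gram--Schmidt lengths of the independent integer vectors $z_{t_j}-z_1$. So $\prod_j\eta_j^2$ is their Gram determinant, a positive integer, and $\eta\ge1$. Since $R(Z_t)\le N\sqrt d$, Claim~\ref{claim:count} gives $k_t\le4d_t\log_2(7N\sqrt d)$. Now apply~\eqref{eq:sandwich}.
\end{proof}

\section{Coresets for the Convex Hull (Proof of Theorem \ref*{thm:coreset})}\label{sec:coreset}

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Run the algorithm of Section~\ref{sec:online}, and let $S_t$ consist of $1$ and the times of all updates so far. The other points do not change the state, so running on the points of $S_t$ alone leads to the same state. Applying~\eqref{eq:sandwich} to that shorter stream gives $c_t+\alpha_t\cE_t\subseteq Z|_{S_t}$. Therefore,
\[
Z|_{S_t}\subseteq Z_t\subseteq c_t+\cE_t\subseteq c_t+\frac1{\alpha_t}\bigl(Z|_{S_t}-c_t\bigr).
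\]
Finally, $|S_t|=1+k_t\le1/\alpha_t$, so Theorems~\ref{thm:two} and~\ref{thm:int} give all the stated bounds.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. Note that $B\subseteq c+\cE$ implies $B\subseteq\cE$, as one sees by averaging the support functions at $u$ and $-u$. We first analyze a single step.

\begin{claim}\label{claim:step}
Let $d\ge2$. Consider a monotone step from $(c,\cE,\alpha)$ to $(c',\cE',\alpha')$ on a point $z\in c+2\cE$, where $\cE$ is full-dimensional. With $\delta=1/\alpha'-1/\alpha$, we have
\[
\vol(\alpha'\cE')\le e^{2\delta}\vol(\alpha\cE).
\]
\end{claim}

\begin{proof}
After an affine change of coordinates, $c=0$, $\cE=B$, and $z=\rho e_1$ with $0\le\rho\le2$. Let $h$ be the support function of $\cE'$. By~\eqref{eq:outer} and the note above, $h\ge1$ on unit vectors. By~\eqref{eq:inner},
\[
\langle c',u\rangle+\alpha'h(u)\le\alpha\qquad\text{for every unit vector $u$ with }u_1\le\alpha/2 .
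\]
We use this inequality in three ways.
\begin{enumerate}
\item Averaging over $u=\pm e_i$ gives $\alpha'h(e_i)\le\alpha$ for $i\ge2$. In particular, $\alpha'\le\alpha$.
\item Averaging over $u=\frac\alpha2e_1\pm\sqrt{1-\alpha^2/4}\,e_2$ gives $\frac\alpha2\langle c',e_1\rangle+\alpha'\le\alpha$. Thus $\langle c',e_1\rangle\le2\alpha'\delta\le2\alpha\delta$.
\item Taking $u=-e_1$ gives $\alpha'h(e_1)\le\alpha+\langle c',e_1\rangle\le\alpha(1+2\delta)$.
\end{enumerate}
Write $\cE'=\cE(Q')$. Hadamard's inequality states that $\det Q'\le\prod_iQ'_{ii}=\prod_ih(e_i)^2$. Hence
\[
\frac{\vol(\alpha'\cE')}{\vol(\alpha B)}\le\prod_{i=1}^d\frac{\alpha'h(e_i)}{\alpha}\le1+2\delta\le e^{2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c+\cE$ be the current outer ellipsoid. It always contains $B$, so $2B\subseteq c+2\cE$. The adversary first sends the vertices of a polytope lying between $B$ and $2B$. Then, as long as $\vol(2\cE)<\vol(RB)$, it sends a point of $RB$ on the boundary of $c+2\cE$. Such a point exists because $RB$ meets $c+2\cE$ and is not contained in it.

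Each point of the second kind multiplies $\vol(\cE)$ by at least $3/2$. Indeed, in the coordinates of the previous proof, the new outer ellipsoid contains $B$ and $2e_1$. So all its semiaxes are at least $1$, and the longest is at least $3/2$. The stream is therefore finite, and $B\subseteq Z\subseteq RB$.

Let $A=1/\alpha_n$. Claim~\ref{claim:step} applies to every step, and with the stopping condition it gives
\[
\Bigl(\frac R{2A}\Bigr)^d\le\frac{\vol(\alpha_n\cE_n)}{\vol(B)}\le e^{2(A-1)}.
\]
For $y=2A/d$, this implies $R/d\le ye^y$. Then $1+R/d\le(1+y)e^y\le e^{2y}$, and so $A\ge\frac d4\log(1+R/d)$.
\end{proof}

\end{document}
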